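\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\APic}{APic}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\ACart}{ACart}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\def\O{\mathcal O}
\def\I{\mathcal I}
\def\M{\mathcal M}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\lto{\longrightarrow}

\begin{document}

\title{Divisor class groups of varieties with singular normalization}
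\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne and Polini described the almost Cartier divisor classes of an affine or projective surface with smooth normalization by an exact sequence. We prove such a sequence with no condition on the normalization and in every dimension. We compute its kernel, which vanishes for complete intersections in every characteristic. We then show that in characteristic zero a smooth curve that is a set-theoretic complete intersection on an integral non-normal surface of degree $m$ in $\P^3$ has degree less than $m^3$, and that the exponent cannot be lowered. If the surface has an ordinary double curve, the sharp bound is $m(m-2)$. Finally we classify these curves on general projections of smooth surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A curve on a non-normal surface is seldom a Cartier divisor, and the theory of Weil divisors does not see how the sheets of the surface are glued. The appropriate objects are the almost Cartier divisors, those that are locally principal in codimension one. They were introduced by Jaffe \cite{J1}, and their class group $\APic X$ was studied by Hartshorne \cite{H3}, who computed it for the ruled cubic surface.

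Hartshorne and Polini \cite[4.1]{HP} extended this computation to affine or projective surfaces $X$ whose normalization $\pi:S\to X$ is smooth. If $L\subset X$ and $\Gamma\subset S$ are defined by the conductor, their theorem is the exact sequence
\begin{equation}\label{old}
\APic X\lto \Pic S\oplus \Cart\Gamma/\pi^*\Cart L\lto \Pic\Gamma/\pi^*\Pic L\to 0 .
\end{equation}
They show that the first map is injective for integral surfaces in $\P^3$ over $\mathbb C$ \cite[4.2, 4.5]{HP}. When $S$ is singular, their method reaches only the classes whose pullback is Cartier \cite[4.4]{HP}. For singular $S$ a coarser description is known, which presents $\APic X$ as an extension of $\Cl S$ without determining the extension: see \cite[5.4]{GKR} for the affine case. Koll\'ar \cite{K2} has proved a structure theorem for the class group of a reduced scheme, and in \cite{K1} he studied the effect of normalization on local Picard groups in dimension at least three.

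In this paper we prove a sequence of the form (\ref{old}) for the whole group $\APic X$, where $X$ is any reduced, separated, excellent scheme satisfying $S_2$. The normalization may be singular, the dimension is arbitrary, and $X$ need not be affine or projective. The sequence is
\[
0\to\Theta\to\APic X\to \Cl S\oplus \ACart_S\Gamma/\pi^*\ACart L\to \APic_S\Gamma/\pi^*\APic L\to 0 .
\]
Here $\ACart_S\Gamma$ is a direct sum of local groups, equal to $\Cart\Gamma$ when $S$ is a smooth surface, and $\Theta$ is computed from the units and class groups of $L$ and $\Gamma$.

Section 2 introduces divisor classes on $S$ with modulus $\Gamma$, after Rosenlicht's construction for curves \cite{Se}. In Section 3 we compute the local groups at an arbitrary normal surface singularity, in terms of its class group and Mumford's intersection numbers. An example shows that $\Cart\Gamma$ does have to be enlarged. Section 4 contains the global sequence (Theorem \ref{global}). Using theorems of Koll\'ar \cite{K1} and of \v Cesnavi\v cius and Scholze \cite{CS}, we show there that $\Theta=0$ for local and for projective complete intersections of dimension at least two, in every characteristic.

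In Section 5 we turn to the application that motivated \cite{HP}: smooth curves, of degree $d$, that are set-theoretic complete intersections on a surface $X\subset\P^3$ of degree $m$. Earlier restrictions on such curves concern cones, cubics and nodal surfaces \cite{J1,J2}, surfaces with ordinary singularities \cite{B,HP}, intersections of multiplicity two or three \cite{E}, and rational quartics on quartic surfaces \cite{D}. We allow any integral non-normal surface and bound $d$ in terms of $m$. If $X$ has normal crossings along some curve, then $d\le m(m-2)$, whatever the other singularities and the characteristic (Theorem \ref{nc}). This is sharp for every $m\geq 3$. In characteristic zero we prove $d<m^2(m-1)$ with no hypothesis on the singularities (Theorem \ref{cubic}), and we give examples with $d=m^2(m-2)/4$. Thus the order of growth is exact, but we do not determine the best constant. Lastly, Hartshorne and Polini searched for these curves on the general projections of several families of smooth surfaces and found very few. Theorem \ref{proj} gives the complete list for all smooth surfaces.

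The characteristic is arbitrary unless we say otherwise. Results of \cite{HP} and \cite{K1} are numbered as in the arXiv versions.

\section{Divisors with a modulus}

All schemes are Noetherian. Let $Y$ be a scheme without embedded points, $K_Y$ the product of the local rings at its generic points, and $Y^{(1)}$ its set of points of codimension one. We put
\[
\ACart Y=\bigoplus_{y\in Y^{(1)}}\Frac(\O_{Y,y})^*/\O_{Y,y}^*,
\]
and define $E(Y)$ and $\APic Y$ by the exact sequence
\[
0\to E(Y)\lto K_Y^*\stackrel{\dv}{\lto}\ACart Y\lto\APic Y\to0 .
\]
If $Y$ satisfies $G_1$ and $S_2$, these are the groups of \cite{H3}, because a reflexive fractional ideal is given by its stalks in codimension one. If $Y$ is normal then $\APic Y=\Cl Y$, and if $Y$ is a curve we recover $\Cart Y$ and $\Pic Y$. In all these cases $E(Y)=H^0(\O_Y^*)$.

\begin{Assumptions}\label{A}
The scheme $X$ is separated and excellent, $\pi:S\to X$ is finite and birational, and both $X$ and $S$ are reduced and satisfy $S_2$. The closed subschemes $L\subset X$ and $\Gamma\subset S$ have pure codimension one and no embedded points, and $\I_L=\pi_*\I_\Gamma$.
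\end{Assumptions}

The hypotheses of \cite[4.1]{HP} imply these. For any $X$ as above we may take for $S$ the normalization and for $\I_L$ the conductor. Indeed the conductor $\mathcal Hom(\pi_*\O_S,\O_X)$ satisfies $S_2$, so all associated points of $L$ and $\Gamma$ have codimension one. Note that $\pi$ is an isomorphism over $X-L$ and that $\Gamma=\pi^{-1}(L)$. Also $\pi$ preserves the codimension of points, since $X$ is locally equidimensional and universally catenary.

\begin{Lemma}\label{inj}
Under Assumptions \ref{A}, the map $\pi^*:\ACart L\to\ACart\Gamma$ is injective. In particular $E(\Gamma)\cap K_L^*=E(L)$.
\end{Lemma}

\begin{proof}
Let $x\in L^{(1)}$, and let $f\in\Frac(\O_{L,x})$ be a unit of $(\pi_*\O_\Gamma)_x$. The classes of $f$ and $f^{-1}$ in $(\pi_*\O_\Gamma/\O_L)_x$ are killed by a power of the maximal ideal. This module equals $(\pi_*\O_S/\O_X)_x$, which has positive depth because $X$ and $S$ satisfy $S_2$. So $f\in\O_{L,x}^*$.
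\end{proof}

Since $X$ is separated, the generic points of $X$ and $L$ lie in a common affine open set \cite[Tag 09NN]{St}. Let $A$ be the semilocal ring of $X$ at these points, and $B$ the semilocal ring of $S$ at the points above them. The sheaf $\I_L$ gives a common ideal $J$ of $A$ and $B$, with $A/J=K_L$ and $B/J=K_\Gamma$. Set $B_1=B^*\cap(1+J)$. This group lies in $A$, hence in $A^*$. Units lift along surjections of semilocal rings, so
\begin{equation}\label{units}
B^*/B_1=K_\Gamma^*,\qquad A^*/B_1=K_L^* .
\end{equation}
Let $\mathcal D\subset\ACart S$ be the group of divisors that are trivial at the generic points of $\Gamma$. The \emph{class group with modulus $\Gamma$} is
\[
\APic(S,\Gamma)=\mathcal D/\dv B_1 .
\]
By (\ref{units}), the map $\dv:B^*\to\mathcal D$ induces $\partial:K_\Gamma^*\to\APic(S,\Gamma)$. The group and the map depend only on the pair $(S,\Gamma)$.

\begin{Proposition}\label{modulus}
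Under Assumptions \ref{A}, there is an exact sequence
\[
E(S)\lto K_\Gamma^*\stackrel{\partial}{\lto}\APic(S,\Gamma)\lto\APic S\to0,
\]
and $\APic X=\APic(S,\Gamma)/\partial K_L^*$. Consequently
\begin{equation}\label{coarse}
0\to K_\Gamma^*/K_L^*E(S)\stackrel{\partial}{\lto}\APic X\stackrel{\pi^*}{\lto}\APic S\to0
\end{equation}
is exact.
\end{Proposition}

\begin{proof}
We have $\ACart S=\mathcal D\oplus\Cart(\Spec B)$. Since $B$ is semilocal, the second summand is $K_S^*/B^*$. Hence $\APic S=\mathcal D/\dv B^*$. As $\pi$ is an isomorphism over $X-L$, the same reasoning gives $\APic X=\mathcal D/\dv A^*$. An element $f\in B^*$ has $\dv f\in\dv B_1$ exactly when $f\in E(S)B_1$. All the assertions now follow from (\ref{units}).
\end{proof}

The sequence (\ref{coarse}) is the coarser description mentioned in the introduction. It is classical for orders in number fields; compare \cite[5.4]{GKR}.

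\section{The local groups}

\begin{Proposition}\label{local}
Under Assumptions \ref{A}, suppose that $S$ is the spectrum of a semilocal ring whose maximal ideals have height two. Then
\[
0\to\Cart\Gamma\lto\APic(S,\Gamma)\lto\APic S\to0
\]
is exact, $\APic X=\APic(S,\Gamma)/\pi^*\Cart L$, and
\[
0\to\Cart\Gamma/\pi^*\Cart L\lto\APic X\lto\APic S\to0
\]
is exact.
\end{Proposition}

\begin{proof}
The group $E(S)$ maps onto $H^0(\O_\Gamma^*)$, and every Cartier divisor on $\Gamma$ or $L$ is principal. Now apply Proposition \ref{modulus}.
\end{proof}

When $S$ is regular this is the local isomorphism of \cite[3.1]{HP}. For singular $S$ the kernel of $\pi^*$ was found in \cite[3.2]{HP}. We now determine the extension.

Let $S$ be the semilocalization of a normal surface over an algebraically closed field $k$ at finitely many closed points. Let $b_1,\dots,b_\rho$ be the \emph{branches} of $\Gamma$, that is, the closed points of the normalization $\widetilde\Gamma$ of $\Gamma_{\rm red}$. The orders at the branches give a surjection $\ord:\Cart\Gamma\to\Z^\rho$. We call its kernel $U(\Gamma)$. If $\Gamma$ is reduced and local and the characteristic is zero, then $U(\Gamma)\cong(k^*)^{\rho-1}\oplus k^{\delta-\rho+1}$, where $\delta$ is the delta invariant \cite[5.1]{HP}.

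Choose a resolution $T\to S$. Mumford \cite{M} defines the pullback of $D\in\mathcal D$ as the unique $\Q$-divisor on $T$ that pushes forward to $D$ and has degree zero on every exceptional curve. Restrict this pullback along $\widetilde\Gamma\to T$, and let $\iota(D)\in\Q^\rho$ be the list of its coefficients at the branches. For $f\in B^*$ we have $\iota(\dv f)=\ord(f|_\Gamma)$. So $\iota$ induces maps
\[
\iota:\APic(S,\Gamma)\to\Q^\rho,\qquad \lambda:\Cl S\to(\Q/\Z)^\rho .
\]

\begin{Theorem}\label{mumford}
For $S$ as above there is an exact sequence
\[
0\to U(\Gamma)\lto\APic(S,\Gamma)\lto\Cl S\oplus\Q^\rho\lto(\Q/\Z)^\rho\to0,
\]
whose last map is $(c,q)\mapsto\lambda(c)-q$. If $\pi:S\to X$ satisfies Assumptions \ref{A} and $L$ has $\rho'$ branches, there is an exact sequence
\[
0\to U(\Gamma)/\pi^*U(L)\lto\APic X\lto\Cl S\oplus\Q^\rho/\pi^*\Z^{\rho'}\lto(\Q/\Z)^\rho\to0 .
\]
In characteristic zero the first term of each sequence is a direct summand of the second.
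\end{Theorem}

\begin{proof}
The maps $\ord$, $\iota$, $\lambda$ form a morphism from the first sequence of Proposition \ref{local} to $0\to\Z^\rho\to\Q^\rho\to(\Q/\Z)^\rho\to0$. Since $\ord$ is surjective with kernel $U(\Gamma)$, the group $\APic(S,\Gamma)$ maps onto the fibre product of $\Cl S$ and $\Q^\rho$ over $(\Q/\Z)^\rho$, with the same kernel. This is the first sequence. For the second, divide by $\Cart L$, which is an extension of $\Z^{\rho'}$ by $U(L)$, and note that $\pi^*:\Z^{\rho'}\to\Q^\rho$ is injective.

For the last assertion it is enough to see that $U(\Gamma)$ is divisible. We may complete $\Gamma$, which does not change $\Cart\Gamma$ \cite[3.3]{HP}. An element of $K_\Gamma^*$ of order zero on every branch is then, modulo nilpotents, a unit of $k[[t]]^\rho$. In characteristic zero it has roots of all orders, and these lift through the nilpotents.
\end{proof}

\begin{Example}\label{nonsplit}
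In characteristic zero, let $X$ be the surface $y^2=x^2(z^2+x^n)$ localized at the origin, with $n\ge3$ odd. Put $p=y/x+z$ and $q=y/x-z$. The normalization is the singularity $pq=x^n$, with $\Cl S=\Z/n\Z$. The conductor defines the $z$-axis $L$ and the node $\Gamma=\{x=0\}$. Thus $U(\Gamma)=k^*$, $U(L)=0$, and $\pi^*\Z=\Z(1,1)$.

The two branches of $\Gamma$ meet the opposite ends of the exceptional chain of the minimal resolution. A general curve transversal to one end generates $\Cl S$, and has $\iota=(\frac{n-1}{n},\frac1n)$. Therefore
\[
\APic X\cong k^*\oplus\{(a,b)\in\tfrac1n\Z^2: a+b\in\Z\}/\Z(1,1)\cong k^*\oplus\Z,
\]
where the last map is $(a,b)\mapsto n(a-b)$. The subgroup $\Cart\Gamma/\pi^*\Cart L$ is $k^*\oplus n\Z$, which is not a direct summand. Hence the map to $\Cart\Gamma/\pi^*\Cart L$ that \cite{HP} defines on classes with Cartier pullback has no extension to $\APic X$.
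\end{Example}

\section{The global sequence}

We return to Assumptions \ref{A}, in any dimension. A point $s\in\Gamma^{(1)}$ has codimension two in $S$. We define
\[
\ACart_S\Gamma=\bigoplus_{s\in\Gamma^{(1)}}\APic(\Spec\O_{S,s},\Spec\O_{\Gamma,s}) .
\]
Proposition \ref{local} gives an exact sequence
\[
0\to\ACart\Gamma\lto\ACart_S\Gamma\lto\bigoplus_{s\in\Gamma^{(1)}}\APic(\Spec\O_{S,s})\to0,
\]
and we set $\APic_S\Gamma=\ACart_S\Gamma/\dv K_\Gamma^*$. If $S$ is regular at the points of $\Gamma^{(1)}$, the subscript $S$ can be dropped. If $S$ is normal, only finitely many summands differ from those of $\ACart\Gamma$, and on a surface Theorem \ref{mumford} computes them.

The support of a divisor in $\mathcal D$ contains only finitely many points of $\Gamma^{(1)}$. So localization defines a homomorphism
\[
\res:\APic(S,\Gamma)\lto\ACart_S\Gamma,\qquad\text{with }\res\circ\,\partial=\dv .
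\]
By Proposition \ref{modulus} it induces maps
\[
\varphi:\APic X\to\ACart_S\Gamma/\pi^*\ACart L,\qquad \psi:\APic S\to\APic_S\Gamma .
\]
On Cartier divisors $\res$ is restriction to $\Gamma$. For a smooth surface $S$ these are therefore the maps of (\ref{old}).

\begin{Theorem}\label{global}
Under Assumptions \ref{A}, there is an exact sequence
\[
0\to\Theta\to\APic X\xrightarrow{(\pi^*,\varphi)}\APic S\oplus\frac{\ACart_S\Gamma}{\pi^*\ACart L}\lto\frac{\APic_S\Gamma}{\pi^*\APic L}\to0,
\]
whose last map is $(\beta,D)\mapsto\psi(\beta)-[D]$. The kernel $\Theta$ fits in an exact sequence
\[
0\to E(\Gamma)/E(L)E(S)\lto\Theta\lto\ker(\APic L\to\APic\Gamma)\to0 .
\]
\end{Theorem}

\begin{proof}
The last group of the first sequence is the quotient of $\ACart_S\Gamma$ by $\dv K_\Gamma^*+\pi^*\ACart L$, so the last map is surjective. If $\alpha\in\APic X$ lifts to $\widetilde\alpha\in\APic(S,\Gamma)$, then $\psi(\pi^*\alpha)$ and $\varphi(\alpha)$ are both represented by $\res\widetilde\alpha$. So the composition is zero.

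Conversely, let $\beta\in\APic S$ and $D\in\ACart_S\Gamma$ have the same image, and lift $\beta$ to $\widetilde\beta\in\APic(S,\Gamma)$. Then
\[
\res\widetilde\beta-D=\dv f+\pi^*D_0
\]
for some $f\in K_\Gamma^*$ and $D_0\in\ACart L$. Let $\alpha\in\APic X$ be the class of $\widetilde\beta-\partial f$. Then $\pi^*\alpha=\beta$, and $\varphi(\alpha)$ is represented by $D+\pi^*D_0$. This proves exactness in the middle.

By (\ref{coarse}) and the injectivity of $\ACart\Gamma\to\ACart_S\Gamma$,
\[
\Theta=\{f\in K_\Gamma^*:\ \dv f\in\pi^*\ACart L\}/K_L^*E(S).
\]
For such an $f$, Lemma \ref{inj} gives a unique $D_0$ with $\dv f=\pi^*D_0$. The rule $f\mapsto[D_0]$ maps $\Theta$ onto $\ker(\APic L\to\APic\Gamma)$, with kernel $E(\Gamma)K_L^*/K_L^*E(S)$. The image of $E(S)$ lies in $E(\Gamma)$, and $E(\Gamma)\cap K_L^*=E(L)$. So this kernel is $E(\Gamma)/E(L)E(S)$.
\end{proof}

To identify the Cartier classes we use two results on the Picard group of a punctured spectrum. Let $R$ be a local ring essentially of finite type over a field.
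\begin{enumerate}
\item[(K)] Suppose $R$ is Cohen--Macaulay of dimension at least three, and $R\subset R'$ is finite, with $R'$ satisfying $S_2$ and of the same pure dimension. Then a line bundle on the punctured spectrum of $R$ that becomes trivial over $R'$ is torsion \cite[Theorem 4 and the sentence before Theorem 9]{K1}.
\item[(CS)] If $R$ is a complete intersection of dimension at least three, the Picard group of its punctured spectrum is torsion-free. If $X$ is a projective complete intersection of dimension at least two, $\Pic X/\Z\cdot\O_X(1)$ is torsion-free \cite[7.2.1, 7.2.3]{CS}.
\end{enumerate}

\begin{Proposition}\label{cartier}
Under Assumptions \ref{A}, suppose that $X$ has dimension two, or is a local complete intersection essentially of finite type over a field. Then $\alpha\in\APic X$ is Cartier if and only if $\pi^*\alpha$ is Cartier and $\varphi(\alpha)=0$. Hence there is an exact sequence
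\[
0\to\Theta\lto\Pic X\lto\Pic S\lto\APic\Gamma/\pi^*\APic L .
\]
\end{Proposition}

\begin{proof}
The class $\alpha$ is Cartier at $x$ when its image $\alpha_x\in\APic(\Spec\O_{X,x})$ vanishes. The target of $\varphi$ is a direct sum over the points $x\in L^{(1)}$, and the component of $\varphi(\alpha)$ at $x$ depends only on $\alpha_x$. So the conditions are necessary.

Suppose they hold. Then $\pi^*\alpha_x=0$ for all $x$, because a semilocal ring has trivial Picard group. If $x$ has codimension two, Proposition \ref{local} places $\alpha_x$ in the local group $\Cart\Gamma/\pi^*\Cart L$, on which $\varphi$ is injective. So $\alpha$ is Cartier outside a closed set $Z$ of codimension at least three. At a generic point $x$ of the smallest such $Z$, the class $\alpha_x$ is a line bundle on the punctured spectrum. It is torsion by (K), hence zero by (CS). Thus $Z$ is empty.

The sequence follows from Theorem \ref{global}, applied to pairs $(\beta,0)$ with $\beta\in\Pic S$.
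\end{proof}

\begin{Theorem}\label{ci}
Under Assumptions \ref{A}, let $k$ be an algebraically closed field. Suppose that $X$ is a complete intersection of dimension at least two in $\P^N_k$, or the spectrum of a complete intersection local ring essentially of finite type over $k$. Then $\Pic X\to\Pic S$ is injective, and
\[
0\to\APic X\lto\APic S\oplus\frac{\ACart_S\Gamma}{\pi^*\ACart L}\lto\frac{\APic_S\Gamma}{\pi^*\APic L}\to0
\]
is exact. In particular this holds for every reduced surface in $\P^3$.
\end{Theorem}

\begin{proof}
By Proposition \ref{cartier}, $\Theta$ is the kernel of $\Pic X\to\Pic S$. In the local case $\Pic X=0$. In the projective case an element of $\Theta$ is numerically trivial, so a multiple of it lies in $\Pic^0X$ \cite[9.6.3]{Kl}. This group is zero because $H^1(\O_X)=0$, and $\Pic X$ is torsion-free by (CS). (See also \cite[3.4.1]{CZ}.)
\end{proof}

\section{Set-theoretic complete intersections on non-normal surfaces}

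In this section $k$ is algebraically closed and $X\subset\P^3$ is an integral non-normal surface of degree $m$, so that $m\geq3$. We write $\pi:S\to X$ for the normalization, and $L$, $\Gamma$ for the conductor curves. A curve $C$ is a \emph{set-theoretic complete intersection} (s.t.c.i.) on $X$ if $C=X\cap\{G=0\}$ as sets, for some form $G$. We consider smooth curves $C$, which are then irreducible, and put $d=\deg C$ and $n=\deg G$.

If $C\subset\Sing X$, a general plane section of $X$ has at least $d$ singular points, so $d\le(m-1)(m-2)/2$. This is within all the bounds below. In their proofs we therefore assume $C\not\subset\Sing X$. Then $G$ vanishes to order $r=mn/d$ along $C$, and the class of $C$ in $\APic X/\Z\cdot\O_X(1)$ is torsion.

\subsection*{Bounds on the degree}

The following observation is known; compare \cite[7.3]{HP} and \cite[4.1]{D}.

\begin{Lemma}\label{lift}
The curve $C'=\pi^{-1}(C)_{\rm red}$ maps isomorphically to $C$, so that $\pi_*\O_S=\O_X+\pi_*\I_{C'}$. Locally $\I_C^r\subset G\O_X$ and $\I_{C'}^r\subset G\O_S$.
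\end{Lemma}

\begin{proof}
The zero set of $G$ on $S$ has pure dimension one, and $\pi$ is an isomorphism over the generic point of $C$. So $C'$ is irreducible, finite and birational over the smooth curve $C$. The inclusions hold at the generic point of $C$. They hold everywhere because $G\O_X$ and $G\O_S$ are unmixed.
\end{proof}

\begin{Proposition}\label{separate}
Let $L_0\subset X$ be an irreducible curve, and suppose that $u\in H^0(\O_S(j))$ takes different values at two points above a general point of $L_0$. Then every smooth s.t.c.i.\ curve $C\not\subset\Sing X$ has $d\le jm$.
\end{Proposition}

\begin{proof}
Normalizing a suitable curve in $S\times_XS$, we get a smooth projective curve $\Lambda$ and maps $\gamma_1,\gamma_2:\Lambda\to S$, lying over the same surjection $\Lambda\to L_0$, such that $v=\gamma_1^*u-\gamma_2^*u$ is a nonzero section of $\O_\Lambda(j)$. As $L_0\subset\Sing X$, the form $G$ gives a nonzero section of $\O_\Lambda(n)$.

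Let $b\in\Lambda$. Near its image in $X$, trivialize $\O_X(1)$ and write $u=a+u'$ with $a\in\O_X$ and $u'\in\pi_*\I_{C'}$. Then $v=\gamma_1^*u'-\gamma_2^*u'$, and $G$ divides $u'^r$. Hence $r\ord_bv\ge\ord_bG$. Summing over $b$ gives $rj\ge n$, that is, $d\le jm$.
\end{proof}

\begin{Theorem}\label{nc}
Suppose that $X$ is formally isomorphic to $xy=0$ at the general point of an irreducible curve $L_0$. Then every smooth s.t.c.i.\ curve on $X$ has
\[
d\le m(m-2).
\]
If $L_0$ is not a line, then $d\le m(m-3)$.
\end{Theorem}

\begin{proof}
Since $X$ is Gorenstein, $\pi_*\O_S$ is the dual of the conductor. Dualizing $0\to\I_L\to\O_X\to\O_L\to0$ gives
\[
\pi_*\O_S/\O_X\cong\omega_L(4-m)\supset\omega_{L_0}(4-m).
\]
Put $e=2$ if $L_0$ is a line and $e=1$ otherwise. Then $\chi(\omega_{L_0}(e))=e\deg L_0+p_a(L_0)-1>0$. So $\omega_{L_0}(e)$ has a nonzero section, which is nonzero at the generic point. Since $H^1(\O_X(j))=0$ for all $j$, it lifts to $u\in H^0(\O_S(m-4+e))$. At a general point of $L_0$, the functions on $X$ are the pairs of functions on the two sheets that agree along $L_0$. Thus $u$ satisfies the hypothesis of Proposition \ref{separate}.
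\end{proof}

Along a cuspidal curve there are no two points to separate. To treat all singularities we use the theorem of Abhyankar and Jung \cite{PR}: in characteristic zero, a monic polynomial over $k[[t,\xi]]$ whose discriminant is a monomial times a unit has all its roots in $k[[t^{1/q},\xi^{1/q}]]$, for some $q$.

\begin{Theorem}\label{cubic}
In characteristic zero, every smooth s.t.c.i.\ curve on an integral non-normal surface of degree $m$ has
\[
d<m^2(m-1).
\]
\end{Theorem}

\begin{proof}
Let $L_0\subset\Sing X$ be an irreducible curve, of degree $\delta$. In general affine coordinates $x,y,z$ the following hold.
\begin{itemize}
\item Each point $P\in C\cap L_0$ is in the affine chart, and $z-z(P)$ is a parameter on $C$ at $P$.
\item The function $z$ is not constant on $L_0$, and $C$ and $L_0$ project to different curves in the $(x,z)$-plane.
\item The equation $F$ of $X$ is monic of degree $m$ in $y$. The product $\Delta(x,z)$ of the distinct irreducible factors of its discriminant is monic in $x$.
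\end{itemize}
Then $\Delta$ vanishes on $L_0$, and its derivative $\Delta_x$ does not, since $\Delta$ is separable over $k(z)$. We claim that for every branch $b$ of $L_0$ at a point $P\in C\cap L_0$,
\begin{equation}\label{claim}
\ord_bG\le r\ord_b\Delta_x .
\end{equation}
Summing over the branches gives $n\delta\le r\delta(\deg\Delta-1)$. Since $\deg\Delta\le m(m-1)$ and $d=mn/r$, this proves the theorem.

\smallskip
\emph{Step 1: the sheets of $X$ near the branch.}
Put $P$ at the origin, parametrize $b$ by $(x_0(t),y_0(t),z_0(t))$, and let $a=\ord_t\Delta_x(x_0,z_0)$. Suppose, contrary to (\ref{claim}), that
\begin{equation}\label{contra}
\ord_tG(x_0,y_0,z_0)>ra .
\end{equation}
We may replace $t$ by a root of $t$ at any time, as this multiplies both sides by the same integer. By Taylor's formula, $\Delta(x_0+t^a\xi,z_0)$ is $t^{2a}\xi$ times a unit of $k[[t,\xi]]$. By the theorem of Abhyankar and Jung we may therefore assume
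\[
F(x_0+t^a\xi,\,y,\,z_0)=\prod_{i=1}^m\bigl(y-y_i(t,\sigma)\bigr),\qquad y_i\in k[[t,\sigma]],\quad\sigma^q=\xi .
\]
The group $\mu_q$ of $q$th roots of unity acts on $\sigma$ and permutes the roots. Call $y_i$ \emph{central} if $y_i(t,0)=y_0(t)$. Since $F$ and $F_y$ vanish on $L_0$, there are at least two central roots.

\smallskip
\emph{Step 2: the central roots form one orbit.}
Near $P$ the curve $C$ has formal equations $x=\alpha(z)$, $y=\beta(z)$. By Lemma \ref{lift}, $G$ divides $(x-\alpha(z))^r$ in $\widehat\O_{X,P}$. With (\ref{contra}) this gives $\alpha(z_0)-x_0=t^a\xi_1$ for some $\xi_1\in tk[[t]]$. We have $\xi_1\neq0$, because $C$ and $L_0$ have different projections. We may assume $\xi_1=\sigma_1^q$ with $\sigma_1\in tk[[t]]$.

A central root $y_i$ defines a local homomorphism $\widehat\O_{X,P}\to k[[t,\sigma]]$. The image $G_i=G(x_0+t^a\sigma^q,y_i,z_0)$ of $G$ divides $t^{ra}(\sigma^q-\sigma_1^q)^r$. Thus
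\[
G_i=(\text{unit})\cdot t^{c}\prod_{\zeta\in\mu_q}(\sigma-\zeta\sigma_1)^{\kappa_\zeta},\qquad c\le ra,
\]
with exponents depending on $i$. Setting $\sigma=0$ and using (\ref{contra}), we see that some $\kappa_\zeta$ is positive.

Whenever $\kappa_\zeta>0$, both $F$ and $G$ vanish on the arc $(\alpha(z_0),y_i(t,\zeta\sigma_1),z_0)$ through $P$. So this arc lies on $C$, and $y_i(t,\zeta\sigma_1)=\beta(z_0)$. The discriminant does not vanish at $\xi=\xi_1$, so only one root, say $y_1$, takes the value $\beta(z_0)$ at $\sigma=\sigma_1$. Therefore
\[
\kappa_\zeta>0\quad\Longrightarrow\quad y_i(t,\zeta\sigma)=y_1(t,\sigma).
\]
It follows that the central roots form the orbit of $y_1$. Let $e\ge2$ be its size. The stabilizer of $y_1$ is $\mu_{q/e}$, so $y_1$ and $G_1$ are series in $t$ and $\tau=\sigma^{q/e}$. Only elements $\zeta$ of the stabilizer occur in the factorization of $G_1$. Hence
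\begin{equation}\label{onezero}
G_1=(\text{unit})\cdot t^c(\tau-\tau_1)^\kappa,\qquad\kappa>0,\quad 0\ne\tau_1=\sigma_1^{q/e}\in tk[[t]].
\end{equation}

\smallskip
\emph{Step 3: the linear term.}
Since $F$ and $F_x$ vanish on $L_0$, the series $F(x_0+t^a\xi,y_0,z_0)=\prod_i(y_0-y_i)$ is divisible by $\xi^2=\sigma^{2q}$. Only the $e$ central roots contribute to its order in $\sigma$, and they contribute equally. So $\tau^2$ divides $y_1-y_0$. It also divides $\xi=\tau^e$. Therefore $\partial G_1/\partial\tau$ vanishes at $\tau=0$. The logarithmic derivative of (\ref{onezero}) at $\tau=0$ now gives $\kappa/\tau_1\in k[[t]]$. This is impossible, since $\kappa\ne0$ in $k$.
\end{proof}

On a normal surface, general hypersurface sections are smooth. So we obtain:

\begin{Corollary}\label{normal}
In characteristic zero, an integral surface in $\P^3$ carries smooth s.t.c.i.\ curves of unbounded degree if and only if it is normal.
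\end{Corollary}

\subsection*{Sharpness}

We construct curves whose class in $\APic X/\Z\cdot\O_X(1)$ has order two.

\begin{Lemma}\label{exist}
In characteristic zero, let $X\subset\P^3$ be a surface of degree $m$ that is smooth outside a line $\ell\subset X$, and let $s\geq1$. Assume the following.
\begin{enumerate}
\item[(a)] At each point of $\ell$ there are formal coordinates $x,v,z$ in which $\ell$ is $x=v=0$ and $X$ is $v^2=x^{2s}h(x,z)$, where $h(0,z)$ has at most a simple zero.
\item[(b)] The nilradical of $\O_L$ is a successive extension of line bundles of nonnegative degree on $\ell$.
\item[(c)] The number of points at which $h$ vanishes is $2j$, with $j\ge\max(s,m-3)$.
\end{enumerate}
Then $X$ is integral, $S$ is smooth, and $X$ contains a smooth curve $C$ of degree $jm$ such that $2C$ is a hypersurface section.
\end{Lemma}

\begin{proof}
If $X$ were reducible, all its components would contain $\ell$. But $X$ is analytically irreducible at a zero of $h$. Formally, $S$ is the smooth surface $w^2=h$, where $w=v/x^s$, and the conductor is $(v,x^s)$. So $\Gamma\to L$ is a flat double cover, and $\pi_*\O_\Gamma=\O_L\oplus\mathcal Q$, where the trace-zero part $\mathcal Q$ is locally generated by $w$. The multiplication $\mathcal Q^{2}\to\O_L$ has $2j$ simple zeros on $\ell$. Hence $\mathcal Q(j)|_\ell$ is trivial, and by (b) a generator lifts to a generator $u_0$ of $\mathcal Q(j)$.

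We have $\I_\Gamma(j)\cong\omega_S(j-m+4)$, so by Kodaira vanishing $u_0$ lifts to $u\in H^0(\O_S(j))$. We may add to $u$ any form of degree $j$ in $\I_\ell^s$. As $j\geq s$, these forms have no common zero outside $\ell$. By Bertini's theorem we may thus assume that $C'=\{u=0\}$ is smooth outside $\Gamma$. On $\Gamma_{\rm red}$ the section $u$ is a unit times $w$ and has simple zeros, so $C'$ is smooth there too.

Locally $\pi_*\O_S=\O_X+\O_Xu$, so $\pi$ maps $C'$ isomorphically to a curve $C$ of degree $jm$. Since $u_0^2$ is a section of $\O_L(2j)$, the square $u^2$ is a section of $\O_X(2j)$. It is the restriction of a form, which cuts out $2C$.
\end{proof}

\begin{Example}
For $m\ge3$ let $X$ be $A_0x^2+2A_1xy+A_2y^2=0$, where the $A_i$ are general forms of degree $m-2$, in characteristic zero. It is smooth outside the line $x=y=0$, on which $A_1^2-A_0A_2$ has $2m-4$ simple zeros. Completing the square shows that Lemma \ref{exist} applies with $s=1$, $L=\ell$ and $j=m-2$. So the bound $m(m-2)$ of Theorem \ref{nc} is attained for every $m$. For $m=3$ and $m=4$ these are curves found in \cite[\S7]{HP}.
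\end{Example}

\begin{Example}
Let $m=2s\ge4$, in characteristic zero. Take coprime forms $A,B\in k[z,w]$ of degree $s-1$ and a general form $W(x,y)$ of degree $2s$. Let $X$ be
\[
(Ax+By)^2=W(x,y).
\]
By Bertini's theorem $X$ is smooth outside $\ell=\{x=y=0\}$. Consider a point of $\ell$ where, say, $B\ne0$. With $x$, $V=Ax+By$ and a parameter $z$ on $\ell$ as coordinates, the equation is
\[
V^2-\sum_{i=0}^{2s}c_i(z)x^{2s-i}V^i=0,\qquad c_0=W(1,-A/B).
\]
As a function of $V$, the left side has a nondegenerate critical point $V_0\in(x^{2s-1})$, with critical value $-c_0x^{2s}$ modulo $x^{4s-2}$. Completing the square gives $v^2=x^{2s}h$ with $h(0,z)=c_0$. The zeros of $h$ on $\ell$ are thus those of $W(B,-A)$. For general $W$ they are simple, and there are $2s(s-1)$ of them.

The conductor is $(V-V_0,x^s)=(V,x^s)$. So $L$ is the divisor $s\ell$ on the surface $V=0$. That surface has degree $s$ and is smooth along $\ell$, so $\ell^2=2-s$ on it. The nilradical of $\O_L$ is therefore an extension of the bundles $\O_\ell(i(s-2))$ for $0<i<s$. Lemma \ref{exist} applies with $j=s(s-1)$, and gives a smooth s.t.c.i.\ curve of degree
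\[
d=\tfrac14m^2(m-2).
\]
Thus the exponent in Theorem \ref{cubic} is optimal, and the hypothesis of Theorem \ref{nc} cannot be omitted, even when $S$ is smooth.
\end{Example}

\begin{Example}
Theorem \ref{cubic} fails in characteristic $p>0$, by the Frobenius argument of \cite{H2,F}. Let $X$ be the cone $y^2z=x^3$. Adjoining $t=yz/x$ embeds $S$ in $\P^4$, and $t^2=xz$, $t^3=yz^2$. A general hypersurface section $C'$ of degree $j$ of $S$ is smooth. It has an equation $a+bt=0$, where $a$ and $b$ are forms on $\P^3$ with no common zero on $L$. At the points of $C'$ over $L$ we have $t=0$, hence $b\ne0$, so $t=-a/b$ on $C'$ near them. Thus $C'$ maps isomorphically to a curve of degree $3j$ on $X$. This curve is the zero set of the form $a^p+b^pt^p$.
\end{Example}

\subsection*{General projections}

Assume characteristic zero. Let $S\subset\P^N$ be a smooth nondegenerate surface with $N\ge4$, and let $X\subset\P^3$ be its general projection. Then $X$ has ordinary singularities and $S$ is its normalization \cite{MP}. The surface $X$ is not normal, since $h^0(\O_S(1))>4$. On a surface with ordinary singularities, twice any smooth s.t.c.i.\ curve not in the singular locus is a hypersurface section \cite[7.5]{HP}. So we may take $r=2$.

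\begin{Theorem}\label{proj}
The general projection $X$ carries a smooth s.t.c.i.\ curve $C\not\subset\Sing X$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $S$ is the Veronese surface in $\P^5$, or its isomorphic projection in $\P^4$. The curves are then four conics.
\item[(b)] $N=4$ and $S$ lies on a quadric of rank at least four. The curves are then the images of the smooth sections of $S$ by the polar hyperplanes of the centre of projection, taken with respect to such quadrics that miss the centre.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose $2C$ is cut out by $G$. Linear forms on $\P^N$ separate the points of $S$, so $d\le m$ by Proposition \ref{separate}. As $2d=mn$, we have $n=1$ or $n=2$.

\smallskip
\emph{The case $n=2$.} Here $d=m$. The curve $C$ is not planar, since otherwise it would be a smooth plane section of $X$, and every plane meets $L$. So the quadric $G=0$ has rank at least three. If it is smooth, $C$ has type $(m/2,m/2)$ and is a complete intersection. If it is a cone, $C$ is a complete intersection or is linked to a line \cite[V, Ex.~2.9]{H1}. In each case $h^0(\O_C(1))=4$.

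Since $C'\cong C$, at least $N-3$ independent linear forms on $\P^N$ vanish on $C'$. Each has divisor exactly $C'$ on $S$, because $\deg C'=m$. So they are proportional, and $N=4$. Let $u$ be such a form. It does not come from $\P^3$, since $C$ is not planar. The forms $u^2$ and $G$ have the same divisor on $S$. After scaling, $S$ lies on the quadric $u^2-G=0$. This quadric has rank at least four and misses the centre, whose polar hyperplane is $u=0$.

\smallskip
\emph{The case $n=1$.} Here $C$ is a smooth plane curve of degree $d=m/2\ge2$. The bundle $\M=\O_S(C')$ is one of the finitely many square roots of $\O_S(1)$, and it has self-intersection $d/2$.

Suppose $h^0(\M)\ge3$. Then $\M|_{C'}$ has degree $d/2$ and at least two sections. A smooth plane curve has gonality $d-1$, so $d=2$. Then $C'\cong\P^1$, and $H^0(\M)$ maps onto $H^0(\M|_{C'})$. So the ample bundle $\M$, of self-intersection one, defines a finite birational morphism $S\to\P^2$. This is an isomorphism, and we are in case (a).

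It remains to exclude the square roots $\M$ with $h^0(\M)\le2$. For each of them, let $\Sigma_\M$ be the set of hyperplanes of $\P^N$ that cut on $S$ the double of a divisor in $|\M|$. It has dimension at most one. If $N=4$ it is finite. For otherwise $s_0^2,s_0s_1,s_1^2$ would all be linear forms, where $s_0,s_1$ is a basis of $H^0(\M)$. These three independent forms would vanish on the tangent plane of $S$ at a base point of $|\M|$, which is impossible in $\P^4$. In all cases, then, a general $\P^3$ in the dual projective space misses every $\Sigma_\M$. But $G$ would lie both in some $\Sigma_\M$ and in the $\P^3$ that defines the projection.

\smallskip
\emph{Existence.} In case (a), $X$ is the Steiner surface, whose smooth s.t.c.i.\ curves outside the singular locus are four conics \cite[\S7]{HP}. In case (b), fix a quadric of rank at least four containing $S$. The polar hyperplane of a general centre is a general hyperplane through the singular locus of the quadric, which is empty or a point. By Bertini's theorem it cuts a smooth curve on $S$.

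Now let $C'$ be any smooth section as in (b), and write the quadric as $u^2-G$, with $G$ a form on $\P^3$. The projection maps the hyperplane $u=0$ isomorphically onto $\P^3$, so $C=\pi(C')$ is smooth. The zero set of $G$ on $S$ is $C'$, so $C=X\cap\{G=0\}$. Finally $C$ is not a component of the double curve, since each of its points has only one preimage in $S$.
\end{proof}

\end{document}
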